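# The rate of convergence in the Denjoy–Wolff theorem in every dimension, and semigroups without Koenigs functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a holomorphic self-map of the unit ball $\mathbb B^d\subset\mathbb C^d$ without fixed points, with Denjoy–Wolff point $\tau$. We prove that $|1-\langle f^n(0),\tau\rangle|\le Cn^{-1/2}$ holds for all $n$ when $d=1$, and for infinitely many $n$ in every dimension. The exponent is sharp. For $d\ge2$ there is no universal rate valid for all $n$, however slow, even for continuous semigroups. We also construct parabolic semigroups for which Abel's equation has no holomorphic solution. Thus the linearization theorem of Baker and Pommerenke fails in every dimension $d\ge 2$.

## 1. Introduction

If a holomorphic map $f:\mathbb B^d\to\mathbb B^d$ has no fixed point, its iterates converge to a point $\tau\in\partial\mathbb B^d$. This is the theorem of Denjoy and Wolff, extended to the ball by Hervé [14]. We ask how fast they must converge. Put
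$$\delta_n=|1-\langle f^n(0),\tau\rangle|,\qquad\text{so that}\qquad 1-|f^n(0)|\le\delta_n,\quad |f^n(0)-\tau|^2\le2\delta_n .$$
Changing the starting point changes $\delta_n$ and $1-|f^n(0)|$ only by bounded factors. Up to a bounded term, $-\frac12\log\delta_n$ is the *orthogonal speed* introduced in the disc by Bracci [10]. For hyperbolic maps $\delta_n$ decays exponentially, so the problem concerns parabolic maps.

**Known rates.** For continuous semigroups in the disc, Betsakos [7] proved the sharp bound $|\phi_t(0)-\tau|\le Ct^{-1/2}$. It was refined in terms of the Koenigs domain in [8]. Bracci, Cordella and Kourou [11] explained these bounds by a domain monotonicity principle for the orthogonal speed, which they proved along a sequence of times and, in many cases, at all times. Betsakos and Karamanlis [9] proved it in full.

For arbitrary self-maps of the disc, the best bounds are due to Christodoulou and Zarvalis [13]. Assuming that the Koenigs domain is not $\mathbb C$, they show that $1-|f^n(0)|\le n^{-1/2+o(1)}$ and $\delta_n\le n^{-1/4+o(1)}$. They improve the second bound under further hypotheses. For $d\ge2$ we know of no earlier rate that applies to all fixed-point-free maps.

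**Known linearizations.** These results rest on the Koenigs function, a solution of Abel's equation $h\circ f=h+1$. For parabolic maps of the disc it exists by the theorems of Pommerenke [15] and Baker–Pommerenke [5]. In the ball, linear models were obtained under boundary regularity assumptions by Bracci–Gentili [12] and Bayart [6], among others. Without such assumptions, Arosio–Bracci [3] and Arosio [2] obtained nontrivial semiconjugacies to ball automorphisms for hyperbolic maps, and for parabolic maps all of whose orbits have positive hyperbolic step. Arosio, Bracci and Gaussier [4] showed that orbits of zero and positive step can coexist. These works leave Abel's equation unsettled for general parabolic maps.

**New results.**

**Theorem A.** *For every fixed-point-free holomorphic self-map of the disc there is $C$ such that $|f^n(0)-\tau|\le Cn^{-1/2}$ for all $n\ge1$.*

**Theorem B.** *For every $d$ and every fixed-point-free holomorphic self-map of $\mathbb B^d$,*
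$$\liminf_{n\to\infty}\sqrt n\,|1-\langle f^n(0),\tau\rangle|<\infty .$$
*In particular, $1-|f^n(0)|\le Cn^{-1/2}$ and $|f^n(0)-\tau|\le Cn^{-1/4}$ for infinitely many $n$. The exponent $1/2$ is sharp for all $d$, and the exponent $1/4$ is sharp for $d\ge2$.*

**Theorem C.** *Let $d\ge2$ and let $\varepsilon_n>0$ tend to $0$. There is a parabolic continuous semigroup $(\phi_t)$ of holomorphic self-maps of $\mathbb B^d$, with generator $X$, such that:*

1. *$\limsup_{n}(1-|\phi_n(\xi)|)/\varepsilon_n=\infty$ for every $\xi\in\mathbb B^d$.*
2. *For every $t>0$, the equation $h\circ\phi_t=h+1$ has no holomorphic solution on $\mathbb B^d$.*

*For $d=2$ the semigroup has no linear model in either of the following senses.*

3. *If $\sigma:\mathbb B^2\to\mathbb C^N$ is holomorphic and $\sigma\circ\phi_t=A\circ\sigma$ for some $t>0$ and some affine map $A$, then $\sigma$ is constant.*
4. *Every meromorphic $h$ with $Xh=\mu h+\nu$, where $\mu,\nu\in\mathbb C$, is constant. Consequently, every holomorphic map $\mathbb B^2\to\mathbb P^N$ that intertwines $(\phi_t)$ with a one-parameter projective group is constant.*

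So Betsakos's exponent is the right one in every dimension, but for $d\ge2$ the restriction to a subsequence cannot be removed. Theorem C also shows that Koenigs functions are not available for proving Theorem B. We use approximate fixed points at all scales instead.

## 2. Preliminaries

We work in the Siegel domain
$$\mathbb S=\{x=(z,w)\in\mathbb C\times\mathbb C^{d-1}:\ \rho(x):=\operatorname{Re}z-|w|^2>0\},\qquad o=(1,0).$$
The Cayley map $\mathcal C(z,w)=\big(\frac{z-1}{z+1},\frac{2w}{z+1}\big)$ identifies $\mathbb S$ with $\mathbb B^d$, and we may assume that $\tau$ corresponds to $\infty$. Holomorphic self-maps do not increase the Kobayashi distance $k$, which is given by
$$\cosh^2k(x,x')=\frac{|z+\overline{z'}-2\langle w,w'\rangle|^2}{4\rho(x)\rho(x')}.\tag{1}$$

Call a holomorphic map $g:\mathbb S\to\mathbb S$ *admissible* if $\rho\circ g\ge\rho$. Wolff's lemma in the ball [1, 14] says that $f$ is admissible. The map $f$ is *hyperbolic* if $\rho\circ f\ge\lambda\rho$ for some $\lambda>1$, and *parabolic* otherwise. Write $x_n=f^n(o)=(z_n,w_n)$. Then $\operatorname{Re}z_n\ge1$ and $\delta_n=2/|z_n+1|\asymp1/|z_n|$.

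A holomorphic function $p$ with $\operatorname{Re}p\ge0$ on the right half-plane satisfies the Schwarz–Pick inequality
$$|p'(\zeta)|\le\operatorname{Re}p(\zeta)/\operatorname{Re}\zeta.\tag{2}$$
Hence $\operatorname{Re}p$ and $|p|$ change by a factor of at most $e^{2D}$ between points at distance $D$.

For an admissible map $g=\mathrm{id}+(P_g,Q_g)$ set
$$p_g=P_g-2\langle Q_g,w\rangle,\qquad u_g=\operatorname{Re}p_g=\rho\circ g-\rho+|Q_g|^2\ \ge|Q_g|^2.\tag{3}$$
Inequality (2) applies to $p_g$ on each half-plane $\{w=\text{const}\}$. Write $[r,w]=(r+|w|^2,w)$. Integrating (2), we get for $0<r\le R$
$$r\,u_g([r,w])\le R\,u_g([R,w]),\qquad |p_g([r,w])-p_g([R,w])|\le\frac Rr\,u_g([R,w]).\tag{4}$$

For $y=(z',w')\in\mathbb S$ and $r=\rho(y)$, the affine automorphism
$$\Lambda_y(z,w)=\big(rz+2\sqrt r\langle w,w'\rangle+z'-r,\ \sqrt r\,w+w'\big)$$
sends $o$ to $y$ and satisfies $\rho\circ\Lambda_y=r\rho$. The map $\tilde g=\Lambda_y^{-1}g\Lambda_y$ is admissible, and $p_g\circ\Lambda_y=r\,p_{\tilde g}$. Moreover $\tilde g(o)=o+(p_g(y)/r,\ Q_g(y)/\sqrt r)$, and this point lies in $\{\rho\ge1\}$. Therefore
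$$k(y,g(y))\asymp\frac{|p_g(y)|}{\rho(y)}+\frac{|Q_g(y)|}{\sqrt{\rho(y)}}\tag{5}$$
whenever either side is bounded, with constants depending only on the bound.

## 3. Proof of Theorem A

Here $\mathbb S$ is the right half-plane and $f(z)=z+p(z)$, where $\operatorname{Re}p\ge0$ and $p$ has no zeros. We must show that $|z_n|\ge c\sqrt n$.

This is clear if $f$ is hyperbolic. If $f$ is parabolic and $\lim k(z_n,z_{n+1})>0$, Pommerenke [15] proved that $\operatorname{Im}(z_{n+1}-z_n)/\operatorname{Re}z_n$ has a nonzero limit. In that case $|z_n|\ge cn$.

It remains to treat the case $k(z_n,z_{n+1})\to0$. Put $h(z)=\int_1^zd\zeta/p(\zeta)$. By (2), $\log p$ is $2$-Lipschitz for $k$. Hence
$$h(z_{n+1})-h(z_n)=\int_0^1\frac{p(z_n)}{p(z_n+sp(z_n))}\,ds\longrightarrow1,$$
and so $\operatorname{Re}h(z_n)\sim n$.

Let $R=|z_n|$. Since $\operatorname{Re}h'\ge0$, we have $\operatorname{Re}h(z_n)\le\operatorname{Re}h(R+i\operatorname{Im}z_n)$. On the polygonal path from $1$ to $R$ to $R+i\operatorname{Im}z_n$, inequality (2) gives $|1/p|\le CR$. This path has length at most $2R$, so $\operatorname{Re}h(z_n)\le C|z_n|^2$. ∎

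## 4. Maps that almost fix a point

From now on $d\ge2$. For an admissible map $g$ and $e\in\mathbb C^{d-1}$, define the Hermitian forms
$$L_z(e)=-2\operatorname{Re}\langle\partial_wQ_g(z,0)e,e\rangle,\qquad H_g(e)=u_g(o)|e|^2+L_1(e).$$
When $g$ almost fixes $o$, the form $H_g$ measures how much $g$ moves nearby points.

**Lemma 1.** *Let $g$ be admissible, with $k(o,g(o))\le\eta\le1$, and let $H=H_g$. Then $0\le H(e)\le C|e|^2$, and*

(a) *$H(e)\le\max_{|\lambda|=1}u_g(1,\lambda e)$ for $|e|<1$.*

*If $x=(z,w)$ and $k(o,x)\le D$, the following hold with $C=C(D)$.*

(b) *$u_g(x)+k(x,g(x))^2\le C(\eta+H(w))$.*

(c) *$H(w)\le C(\eta+k(x,g(x)))$.*

(d) *Suppose that $0<\epsilon\le1$, $\eta\le\epsilon^2$, and $k(x,g^n(x))\le\epsilon\sqrt n$ for $1\le n\le2\epsilon^{-2/3}$. Then $H(w)\le C\epsilon^{4/3}$.*

*Proof.* We drop the subscript $g$. We have $u(o)\le C\eta$ by (5), and $\|g'(o)\|\le C$ by the Cauchy estimates. Hence $H(e)\le C|e|^2$.

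*Estimates for $u$.* Fix $z$ and a unit vector $e$, and put $q(\zeta)=\langle Q(z,\zeta e),e\rangle$. For $t>0$ with $t^2<\operatorname{Re}z$ let
$$\Psi_t(\zeta)=P(z,\zeta e)-2t^2\,\frac{q(\zeta)-q(0)}\zeta-2\overline{q(0)}\,\zeta .$$
On $|\zeta|=t$ we have $\operatorname{Re}\Psi_t(\zeta)=u(z,\zeta e)\ge0$. So $\operatorname{Re}\Psi_t\ge0$ on $|\zeta|\le t$, and
$$0\le u(z,0)+t^2L_z(e)=\operatorname{Re}\Psi_t(0)=\frac1{2\pi}\int_0^{2\pi}u(z,t\exp(i\vartheta)e)\,d\vartheta.\tag{6}$$
Taking $z=1$ gives (a), and letting $t\to1$ gives $H\ge0$.

If $9t^2<\operatorname{Re}z$, then $5\Psi_t=8\Psi_{2t}-3\Psi_{3t}$. Harnack's inequality for $\operatorname{Re}\Psi_{2t}$ therefore gives
$$u(z,w)\le5\big(u(z,0)+4L_z(w)\big)\qquad\text{if }9|w|^2<\operatorname{Re}z.\tag{7}$$
Now let $k(o,x)\le D$. Choose a real $z_*=z_*(D)$ with $z_*>1+9|w|^2$ for all such $x$. By (2), $u(x)\le Cu(z_*,w)$ and $u(z_*,0)\le C\eta$. By (6), the harmonic function $z\mapsto u(z,0)+\frac12L_z(e)$ is nonnegative on $\operatorname{Re}z>\frac12$. Harnack's inequality gives $L_{z_*}(e)\le C(\eta+H(e))$ for unit vectors $e$. Applying (7) at $(z_*,w)$ proves the bound on $u(x)$ in (b).

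*Estimates for the displacement.* Let $G=\mathcal Cg\mathcal C^{-1}$ and $\xi=\mathcal C(x)$. Then $|G(0)|\le\eta$. The Hermitian form $\alpha(v)=\operatorname{Re}\langle v-G'(0)v,v\rangle$ is nonnegative, since $\|G'(0)\|\le1$.

We use a standard device from the theory of infinitesimal generators. For a unit vector $v$ put $\varphi(\zeta)=\langle G(\zeta v),v\rangle$ and
$$\psi(\zeta)=1-\frac{\varphi(\zeta)-\varphi(0)}\zeta-\overline{\varphi(0)}\,\zeta .$$
This function is bounded and holomorphic in the disc. Its boundary values have real part $1-\operatorname{Re}(\bar\zeta\varphi)\ge0$, so $\operatorname{Re}\psi\ge0$. Also $\operatorname{Re}\psi(0)=\alpha(v)$, and if $\xi=sv$ with $s\geq 0$ then
$$s^2\operatorname{Re}\psi(s)=\operatorname{Re}\langle\xi-G(\xi),\xi\rangle+(1-s^2)\operatorname{Re}\langle G(0),\xi\rangle .$$
By Harnack's inequality the left side is comparable to $\alpha(\xi)$.

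Next, $G'(0)=\mathcal C'(g(o))\,g'(o)\,\mathcal C'(o)^{-1}$, where $\mathcal C'(o)=\operatorname{diag}(\frac12,I)$ and $\mathcal C'(g(o))=\mathcal C'(o)+O(\eta)$. By (2), $|\partial_zP(o)|\le u(o)$. Hence
$$\alpha(1,0)=O(\eta),\qquad\alpha(0,e)=\tfrac12H(e)+O(\eta|e|^2).$$
Since $\sqrt\alpha$ is a seminorm, $\alpha(\xi)+\eta\asymp H(w)+\eta$. Expanding $2\operatorname{Re}\langle\xi-G(\xi),\xi\rangle$, we obtain
$$cH(w)-C\eta\ \le\ |\xi|^2-|G(\xi)|^2+|\xi-G(\xi)|^2\ \le\ C(H(w)+\eta).\tag{8}$$
We have $|\xi-G(\xi)|\asymp k(x,g(x))$. Also $|G(\xi)|\le|\xi|+\eta$, because $k(0,G(\xi))\le k(0,\xi)+\eta$. So the right inequality in (8) completes (b), and the left one gives (c).

For (d), let $N=\lceil\epsilon^{-2/3}\rceil$. The points $g^n(x)=(z^{(n)},w^{(n)})$ with $n\le N$ lie within distance $2\epsilon^{2/3}$ of $x$, and consecutive ones are within distance $\epsilon$. Sum the left inequality in (8) at these points over $0\le n<N$. The first two terms telescope, so
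$$\sum_{n<N}H(w^{(n)})\le C(N\epsilon^2+\epsilon^{2/3}).$$
Thus $H(w^{(n)})\le C\epsilon^{4/3}$ for some $n<N$. Also $H(w-w^{(n)})\le C|w-w^{(n)}|^2\le C\epsilon^{4/3}$, and (d) follows. ∎

## 5. Proof of Theorem B

Suppose that $f$ has no fixed point and that
$$|z_n|=o(\sqrt n).\tag{9}$$
We first find approximate fixed points at every large scale. Their $w$-coordinates may tend to infinity. We will show that after projection to a suitable fixed subspace, a subsequence of them converges to a point $b$ with $u_f(\cdot,b)\equiv0$. This will contradict our assumptions.

Let $R_j=K^j$, where the integer $K\ge2$ is fixed at the end of Step 2. Until then, constants are independent of $K$ unless written $C_K$. All indices $j$ are taken sufficiently large.

### Step 1. Approximate fixed points

*There are an absolute constant $D_0$ and points $y_j$ with $k(y_j,[R_j,0])\le D_0$ such that the numbers $m_j=R_j^2\,k(y_j,f(y_j))$ satisfy*
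$$\sum_{j\le J}m_j=o(J).\tag{10}$$

Let $y_j$ minimize $k(y,f(y))$ on the closed ball of radius $D_0$ about $[R_j,0]$, where $D_0$ is determined below.

Fix an integer $A\ge1$. By (9), for $j\ge j_0(A)$ we have $|z_n|\le R_j$ for all $n\le2AR_j^2$. Let $\Delta_j$ be the increment of $\log_2\rho(x_n)$ over the interval $I_j=[AR_j^2,2AR_j^2]$. These intervals are disjoint and $\rho(x_n)\ge1$ is nondecreasing. Hence
$$\sum_{j_0\le j\le J}\Delta_j\le J\log_2K.\tag{11}$$
Put $R=R_j$ and $T=\big\lfloor AR^2/(\lfloor\Delta_j\rfloor+1)\big\rfloor$. For large $j$ we have $T\ge2$. By the pigeonhole principle there is an interval $[n,n+T]\subset I_j$ with $\rho(x_{n+T})\le2\rho(x_n)$.

For $l\le T$ write $f^l([R,0])=(z',w')$. Apply (1) to the inequality $k(f^l([R,0]),x_{n+l})\le k([R,0],x_n)$. This gives
$$|z'+\overline{z_{n+l}}-2\langle w',w_{n+l}\rangle|^2\le8R\,\rho(z',w')\le8R|z'|.$$
For $s=\sqrt{|z'|/R}$ it follows that $s^2-1-2s\le\sqrt8\,s$, so $s\le6$. Also $\rho(z',w')\ge R$. By (1), the first $T$ iterates of $[R,0]$ stay within an absolute distance $D_1$ of it.

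Conjugate $f$ to a self-map $G$ of $\mathbb B^d$, sending $[R,0]$ to $0$. As in Wolff's classical argument, consider $G_*=(1-1/T)G$. The infinitesimal Kobayashi metric has square
$$\frac{|v|^2}{1-|\xi|^2}+\frac{|\langle v,\xi\rangle|^2}{(1-|\xi|^2)^2},$$
so $G_*$ is $(1-1/T)$-Lipschitz for $k$. The distances $d_l=k(G^l(0),G_*^l(0))$ satisfy $d_{l+1}\le C/T+(1-1/T)d_l$ for $l<T$. Thus $d_T\le C$.

The fixed point $y$ of $G_*$ therefore satisfies
$$k(0,y)\le k(0,G_*^T(0))+(1-1/T)^Tk(0,y)\le D_1+C+\tfrac12k(0,y).$$
So $k(0,y)\le D_0:=2(D_1+C)$. Since $y=(1-1/T)G(y)$ and $k(0,G(y))\le D_0+D_1$, we get $k(y,G(y))\le C/T$. Consequently $m_j\le C(\Delta_j+1)/A$. Since $A$ is arbitrary, (11) gives (10).

### Step 2. A seminorm at each scale

Let $a_j$ be the $w$-coordinate of $y_j$, and let $r_j=\rho(y_j)$. Then $r_j\asymp R_j$ and $|a_j|^2\le CR_j$. Put $f_j=\Lambda_{y_j}^{-1}f\Lambda_{y_j}$.

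By (10), $m_j=o(j)$. For $n\le R_j$, Lemma 1 therefore applies to $f_j^n$ with $\eta=nm_j/R_j^2$. Define a seminorm on $\mathbb C^{d-1}$ by
$$\|e\|_j^2=R_j^2\max_{1\le n\le R_j}\frac{H_{f_j^n}(e)}n .$$
The $w$-coordinate of $\Lambda_{y_j}^{-1}(z,w)$ is $(w-a_j)/\sqrt{r_j}$. So if $x=[R_j,w]$ with $|w|^2=O(R_j)$ and $n\le R_j$, Lemma 1(b) gives
$$R_j\,u_{f^n}(x)+R_j^2\,k(x,f^n(x))^2\le Cn\Big(m_j+\frac{\|w-a_j\|_j^2}{R_j}\Big).\tag{12}$$
Lemma 1(c), applied to $f_{j+1}^n$ at the point $\Lambda_{y_{j+1}}^{-1}(y_j)$, gives
$$\|a_j-a_{j+1}\|_{j+1}^2\le C_K(m_j+m_{j+1})R_{j+1}.\tag{13}$$

We now compare consecutive seminorms. Let $|e|=\frac12$, $|\lambda|=1$ and $n\le R_j$. The point $x_\lambda=\Lambda_{y_j}(1,\lambda e)$ has $w$-coordinate $w_\lambda=a_j+\sqrt{r_j}\lambda e$, and lies within an absolute distance of $[R_j,w_\lambda]$. By (2), (4) and (12),
$$R_j\,u_{f^n}(x_\lambda)\le CR_{j+1}\,u_{f^n}([R_{j+1},w_\lambda])\le Cn\Big(m_{j+1}+\frac{\|a_j-a_{j+1}\|_{j+1}^2+r_j\|e\|_{j+1}^2}{R_{j+1}}\Big).$$
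Lemma 1(a), inequality (13) and homogeneity now give, for all $e$,
$$\|e\|_j^2\le\frac CK\|e\|_{j+1}^2+C_K(m_j+m_{j+1})|e|^2 .$$
Fix $K$ so large that $C/K\le\theta:=K^{-3/4}$. Then
$$\|e\|_j^2\le\theta\|e\|_{j+1}^2+C_1(m_j+m_{j+1})|e|^2.\tag{14}$$
From now on, constants may depend on $K$ and $f$.

### Step 3. Slow and fast directions

Put $\mu_j=\sum_{l\ge0}\theta^l(m_{j+l}+m_{j+l+1})$. Then $\mu_j=o(j)$ and $\mu_j-\theta\mu_{j+1}=m_j+m_{j+1}$. Summing this identity and using (10) gives $\sum_{j\le J}\mu_j=o(J)$. In particular
$$\liminf_j\mu_j=0.\tag{15}$$

By (14), the quantity $S_j(e)=\theta^j(\|e\|_j^2-C_1\mu_j|e|^2)$ is nondecreasing in $j$. Define the linear subspaces
$$F=\{e:\theta^j\|e\|_j^2\to0\},\qquad E=F^\perp .$$
If $e\in F$, then $S_j(e)\to0$, so $S_j(e)\le0$ for all $j$. Conversely, if $S_j(e)\le0$ for all $j$, then $e\in F$.

It follows that the increasing open sets $\{S_j>0\}$ cover the unit sphere of $E$. By compactness and monotonicity, $S_j\ge c>0$ on that sphere for all large $j$. We have proved
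$$\|e\|_j^2\le C\mu_j|e|^2\quad(e\in F),\qquad\quad\|e\|_j^2\ge cR_j^{3/4}|e|^2\quad(e\in E).\tag{16}$$

Let $b_j$ be the orthogonal projection of $a_j$ to $E$. Then $\|a_j-b_j\|_j^2\le C\mu_jR_j$. By (12), for $x=[R_j,b_j]$ and $n\le R_j$,
$$R_j\,u_{f^n}(x)+R_j^2\,k(x,f^n(x))^2\le Cn\mu_j.\tag{17}$$
By (13) and the first part of (16), $\|b_j-b_{j+1}\|_{j+1}^2\le CjR_j$. By the second part, $|b_j-b_{j+1}|^2\le CjR_j^{1/4}$. Summing the increments, we get
$$|b_j|^2\le R_j^{1/3}\quad\text{for large }j.\tag{18}$$

### Step 4. The points $b_J$ with $\mu_J\le1$ form a bounded set

Suppose that $|b_J|\to\infty$ along a sequence of such indices. Define $j=j(J)$ by
$$R_{j-1}<|b_J|^2\le R_j .$$
Then $j\to\infty$, and (18) gives $R_j^2\le R_J$ for large $J$.

Let $n\le R_j^2$. By (17) and (5), at the point $[R_J,b_J]$ we have $u_{f^n}\le Cn/R_J$ and $|p_{f^n}|\le C\sqrt n$. We pass to the point $x=[R_j,b_J]$ using (3) and (4):
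$$|Q_{f^n}(x)|^2\le u_{f^n}(x)\le\frac{Cn}{R_j},\qquad|p_{f^n}(x)|\le C\sqrt n+\frac{Cn}{R_j}\le C\sqrt n .$$
By (5),
$$k(x,f^n(x))\le C\sqrt n/R_j\qquad(n\le R_j^2).\tag{19}$$

The point $x$ is at bounded distance from $y_j$. For $1\le l\le R_j$, apply Lemma 1(d) to $g=f_j^l$ at $\Lambda_{y_j}^{-1}(x)$, with $\epsilon=\sqrt{jl}/R_j$. Its hypotheses hold for large $j$: we have $\eta=lm_j/R_j^2\le\epsilon^2\le1$, and (19) covers the required iterates because $2l\epsilon^{-2/3}\le2R_j^{4/3}\le R_j^2$. We obtain
$$H_{f_j^l}(b_J-a_j)\le CR_j\,(jl)^{2/3}R_j^{-4/3},\qquad\text{hence}\qquad\|b_J-a_j\|_j^2\le Cj^{2/3}R_j^{5/3}.$$
Since $\|a_j-b_j\|_j^2\le CjR_j$, the same bound holds for $\|b_J-b_j\|_j^2$. But $b_J-b_j\in E$, so (16) gives
$$|b_J-b_j|^2\le Cj^{2/3}R_j^{11/12}.$$
With (18), this yields $|b_J|^2=o(R_j)$, contrary to the choice of $j$.

### Step 5. Conclusion

By (15) and Step 4, there is a subsequence along which $\mu_J\to0$ and $b_J\to b$. By (4) and (17),
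$$u_f([1,b_J])\le R_J\,u_f([R_J,b_J])\le C\mu_J\to0 .$$
So $u_f([1,b])=0$, and the minimum principle gives $u_f(\cdot,b)\equiv0$. By (3), $f(z,b)=(z+i\gamma,b)$ for a real constant $\gamma$.

If $\gamma=0$, then $f$ has fixed points. If $\gamma\ne0$, the first coordinate grows linearly along these orbits. First coordinates along any two orbits have comparable moduli, since they stay at bounded distance in the right half-plane. This contradicts (9), and the estimate in Theorem B is proved.

**Sharpness.** Along the vector field $(1/z,\ w/(2z^2))$ we have
$$\dot\rho=\operatorname{Re}(1/z)-|w|^2\operatorname{Re}(1/z^2)\ge\rho/|z|^2>0.$$
It generates the semigroup
$$(z,w)\mapsto\big(z_t,\ w\sqrt{z_t}/\sqrt z\big),\qquad z_t=\sqrt{z^2+2t}$$
(compare the construction in [4]). Along each orbit $\rho\asymp|z_t|\asymp t^{1/2}$. In the ball, both $|1-\langle\cdot,\tau\rangle|$ and $1-|\cdot|$ are therefore comparable to $t^{-1/2}$. If $w\neq0$, the distance to $\tau$ is comparable to $t^{-1/4}$. An automorphism moves the starting point to $0$. ∎

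## 6. Proof of Theorem C

Let $d=2$. We use Baire's theorem in a cone of generators. Generators with an attracting complex line of zeros are dense in this cone. They produce slow orbits, and loops around their zero line obstruct linearization.

For a holomorphic vector field $X=(P,Q)$ on $\mathbb S$, put $p_X=P-2\bar wQ$. Along its integral curves, $\dot\rho=\operatorname{Re}p_X$. Let $\mathcal T$ be the convex cone of fields with
$$\operatorname{Re}p_X\ge0,\qquad\sup_{\mathbb S}\big(|P|+(1+|w|)|Q|\big)<\infty .$$
It contains $\partial_z=(1,0)$. Its elements are bounded and do not decrease $\rho$, so they generate semigroups $(\phi_t^X)$ of admissible maps.

Let $\mathcal K$ be the closure of $\mathcal T$ under locally uniform convergence. It is a completely metrizable convex cone. Its elements also generate semigroups of admissible maps, depending continuously on the generator. Indeed, $k(x,\phi^X_t(x))$ is at most $t$ times the Kobayashi length of $X(x)$. So, for a convergent sequence of generators, the trajectories from $x$ stay in one compact set during any bounded time interval, and we can pass to the limit in the differential equation.

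### 6.1. Attracting lines of zeros

Call $Y\in\mathcal T$ *special* if, for some $a>0$, it vanishes on $\ell=\mathbb S\cap\{w=a\}$, and the function $\beta(z)=-\partial_wQ_Y(z,a)$ is nonconstant with $\operatorname{Re}\beta>0$.

**Lemma 2.** *Special fields are dense in $\mathcal K$.*

*Proof.* Let $X\in\mathcal T$, $M=\sup|p_X|$ and $B=8M+1$. For $a>0$ put
$$\zeta=\frac z{a^2},\qquad v=1-\frac wa,\qquad\chi=\frac{v^2}{(1+\zeta)^2},\qquad b=\frac{\zeta^{1/2}}{(1+\zeta)^{3/2}},$$
$$Y_a=\chi X+B\,b\,v\cdot(2,\ 1/a).$$
Then $Y_a\to X$ locally uniformly as $a\to\infty$. Since $|w|/a\le|\zeta|^{1/2}$ and $|b|\le|1+\zeta|^{-1}$, the field $Y_a$ satisfies the boundedness condition defining $\mathcal T$. Also
$$p_{Y_a}=\chi p_X+2Bb|v|^2 .$$

Let $m=\min(1,|\zeta|^{1/2})$. Apply the inequality $\big|s/|s|-1\big|\le2|s-1|$ to $s=v$ and $s=1+\zeta$. It gives $\big|\chi-|\chi|\big|\le8m|\chi|$ when $|\zeta|\le1$, and this bound is trivial when $|\zeta|>1$. As $\operatorname{Re}p_X\ge0$, it follows that
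$$\operatorname{Re}(\chi p_X)\ge-8Mm|\chi|.$$

If $\operatorname{Im}\zeta\ge0$, then $0\le\arg(1+\zeta)\le\arg\zeta<\pi/2$, so $-\arg(1+\zeta)\le\arg b\le\pi/4$. The case $\operatorname{Im}\zeta\le0$ is symmetric. Hence $\cos\arg b\ge1/(\sqrt2\,|1+\zeta|)$, and
$$\operatorname{Re}b\ge\frac{|\zeta|^{1/2}}{\sqrt2\,|1+\zeta|^{5/2}}\ge\frac m{2|1+\zeta|^2}.$$
Therefore $\operatorname{Re}p_{Y_a}\ge(B-8M)m|\chi|\ge0$, and $Y_a\in\mathcal T$. Finally, $Y_a$ vanishes on $\{w=a\}$, and $\beta=Bb/a^2$ is nonconstant with positive real part. ∎

**Lemma 3.** *Let $Y$ be special. Every point of $\ell$ has a coordinate bidisc, with coordinates $(Z,W)$, in which $\ell=\{W=0\}$, $Z=z$ on $\ell$, and*
$$Y=-\beta(Z)\,W\,\partial_W .$$
*Every orbit of $(\phi_t^Y)$ converges to a point of $\ell$.*

*Proof.* Write $Y=(w-a)V$, where $V$ is holomorphic and transverse to $\ell$. Choose flow-box coordinates $(Z,s)$ with $V=\partial_s$, $\ell=\{s=0\}$ and $Z=z$ on $\ell$. Then $Y=q\,\partial_s$, where $q=-\beta(Z)s+O(s^2)$. The function
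$$W=s\exp\int_0^s\Big(-\frac{\beta(Z)}{q(Z,s')}-\frac1{s'}\Big)ds'$$
satisfies $YW=-\beta(Z)W$, which gives the normal form.

On a small bidisc the flow converges to $(Z,0)$. Since it has fixed points, it is a normal family of maps into $\mathbb S$ with relatively compact orbits. By Vitali's theorem it converges on all of $\mathbb S$. By the identity theorem the limit takes values in $\ell$. ∎

### 6.2. The obstruction to linearization

**Proposition 4.** *The set of $X\in\mathcal K$ for which some equation $Xh=\mu h+\nu$ has a nonconstant meromorphic solution is meagre.*

*Proof.* Put $\mathcal E(s)=(e^s-1)/s$, with $\mathcal E(0)=1$. Suppose that $Xh=\mu h+\nu$, that $\omega\in\mathbb C$, and that the time-one map $\Phi$ of the field $\omega X$ is defined near a point. Then, as meromorphic functions near that point,
$$h\circ\Phi-h=\omega\,\mathcal E(\mu\omega)\,(\mu h+\nu).\tag{20}$$
For small complex times this is the solution of a linear differential equation. The general case follows by analytic continuation along the segment $[0,\omega]$.

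Let $U\Subset\mathbb S$ be a Euclidean ball with rational radius and rational centre $x_*$, and let $N\ge1$ be an integer. Let $\mathcal F(U,N)$ be the set of $X\in\mathcal K$ for which there are $\mu,\nu$ and a meromorphic solution $h$ on $\mathbb S$, holomorphic on $U$, with
$$\sup_U|h|\le N,\qquad|dh(x_*)|\ge1/N,\qquad|\mu|+|\nu|\in\{0\}\cup[1/N,N].$$
These countably many sets cover the set in the proposition. We show that each is nowhere dense.

Suppose that $\mathcal F(U,N)$ is dense in a nonempty open subset of $\mathcal K$. By Lemma 2 this subset contains a special field $Y$. It also contains $Y+\epsilon\partial_z$ for small $\epsilon>0$. So there are positive numbers $\epsilon_j\to0$ and fields $X_j\in\mathcal F(U,N)$ with
$$X_j=Y+\epsilon_j\partial_z+o(\epsilon_j)\quad\text{locally uniformly.}\tag{21}$$
Let $h_j,\mu_j,\nu_j$ be the corresponding data. After passing to a subsequence, $\mu_j\to\mu$, $\nu_j\to\nu$, and $h_j$ converges on $U$ to a nonconstant function.

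Choose $T$ such that $\phi^Y_T(x_*)$ lies in a bidisc given by Lemma 3. The local inverses of $\phi_T^{X_j}$ converge to that of $\phi_T^Y$. So (20) with $\omega=T$ gives a ball $U'$ in this bidisc on which the $h_j$ are holomorphic for large $j$ and converge to a nonconstant function $h$. It satisfies $Yh=\mu h+\nu$.

Fix $x=(Z,W)\in U'$ and put $\omega=\omega(x)=2\pi i/\beta(Z)$. The integral curve of $\omega Y$ from $x$ is the closed loop
$$\gamma(s)=(Z,e^{-2\pi is}W),\qquad0\le s\le1 .$$
By (21) and Gronwall's inequality, the integral curve $\gamma_j$ of $\omega X_j$ from $x$ exists on $[0,1]$ for large $j$, and $\gamma_j-\gamma=O(\epsilon_j)$. By (20),
$$h_j(\gamma_j(1))-h_j(x)=\omega\,\mathcal E(\mu_j\omega)\,(\mu_jh_j(x)+\nu_j).\tag{22}$$

Letting $j\to\infty$, we find that $\mathcal E(\mu\omega(x))(\mu h(x)+\nu)=0$ on $U'$. The first factor is not identically zero: $\omega$ is nonconstant, $\mathcal E(0)=1$, and $\mathcal E$ has isolated zeros. Since $h$ is nonconstant, $\mu=\nu=0$. By the definition of $\mathcal F(U,N)$, this forces $\mu_j=\nu_j=0$ for large $j$. It also gives $Yh=0$, so $\partial_Wh=0$.

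Now we use the first-order term in (21). The function $Z$ is constant along $Y$, so
$$\frac{Z(\gamma_j(1))-Z(x)}{\epsilon_j}=\frac{\omega}{\epsilon_j}\int_0^1(X_jZ)(\gamma_j(s))\,ds\longrightarrow\omega\int_0^1(\partial_zZ)(\gamma(s))\,ds=\omega .$$
The last equality is the mean value property in $W$, together with $\partial_zZ=1$ on $\ell$.

The right side of (22) is zero for large $j$. Divide by $\epsilon_j$ and pass to the limit, using $\gamma_j(1)-x=O(\epsilon_j)$ and $\partial_Wh=0$. We get $\omega\,\partial_Zh(x)=0$. As $x\in U'$ was arbitrary, $h$ is constant, a contradiction. ∎

### 6.3. End of the proof

We may assume that $\varepsilon_n\ge1/n$. For $N\ge1$ consider the open subsets of $\mathcal K$
$$\mathcal U_N=\{X:\ \rho(\phi_n^X(o))>N\text{ for some }n\},$$
$$\mathcal V_N=\{X:\ 1-|\mathcal C(\phi_n^X(o))|>N\varepsilon_n\text{ for some }n\ge N\}.$$
The set $\mathcal U_N$ is dense, because $\dot\rho\ge\epsilon$ along $X+\epsilon\partial_z$. The set $\mathcal V_N$ is dense, because it contains every special field by Lemma 3.

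By Baire's theorem we can choose $X$ in all these sets and outside the meagre set of Proposition 4. Let $(\phi_t)$ be its semigroup. Since $\rho(\phi_t(o))\to\infty$, no $\phi_t$ with $t>0$ has a fixed point. Assertion 1 holds for one starting point, hence for all. It excludes exponential convergence, so the semigroup is parabolic.

*Assertion 4.* The first statement holds by the choice of $X$. Suppose that a nonconstant map $\sigma$ intertwines $(\phi_t)$ with a projective group $e^{tA}$. The projective span of its image is invariant, so we may assume it is all of $\mathbb P^N$, with $N\ge1$. Triangularizing $A$ gives independent linear forms with $l_0A=c_0l_0$ and $l_1A=c_1l_1+c_2l_0$. Then $h=(l_1/l_0)\circ\sigma$ is a nonconstant meromorphic function with $Xh=(c_1-c_0)h+c_2$. This is impossible.

*Assertions 2 and 3.* We claim that a holomorphic $h$ with $h\circ\phi_t=\lambda h+c$, for one $t>0$, is constant.

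If $\lambda=1$, then $\tilde h=\int_0^th\circ\phi_s\,ds$ satisfies $X\tilde h=c$. So $\tilde h$ is constant and $c=0$. This proves assertion 2. If $\lambda\ne1$, adding a constant to $h$ also makes $c=0$.

If $\lambda=0$, then $h$ vanishes on the open set $\phi_t(\mathbb S)$, hence everywhere. Otherwise, for each $\mu$ with $e^{\mu t}=\lambda$, the function
$$h_\mu=\int_0^te^{-\mu s}\,h\circ\phi_s\,ds$$
satisfies $Xh_\mu=\mu h_\mu$, and is therefore constant. Fix one such exponent $\mu_0$ and two points $x,x'$. All Fourier coefficients on $[0,t]$ of the continuous function $s\mapsto e^{-\mu_0s}\big(h(\phi_s(x))-h(\phi_s(x'))\big)$ vanish. Hence $h(x)=h(x')$, which proves the claim.

Now let $\sigma$ be as in assertion 3. The span $V$ of $1$ and the components of $\sigma$ is invariant under composition with $\phi_t$. If $\sigma$ were nonconstant, an eigenvector in $V/\mathbb C1$ would contradict the claim.

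*Dimensions $d\ge3$.* Use the semigroup $(z,w_1,w')\mapsto(\phi_t(z,w_1),w')$. It does not decrease $\operatorname{Re}z-|w_1|^2-|w'|^2$, so it acts on the $d$-dimensional Siegel domain. Assertions 1 and 2, and parabolicity, follow by restriction to the invariant slice $\{w'=0\}$. ∎
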